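\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{On the weight zero algebra of an $\N$-graded\\ Vertex Operator Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the algebras that occur as the weight zero space $V_0$ of a simple, self-dual, $\N$-graded vertex operator algebra $V$. They are exactly the Poincar\'e duality algebras, and each of them occurs in a shift of a self-dual VOA of CFT-type. We also show that $V_0$ can be very complicated even when $V$ is regular: every Poincar\'e duality algebra of degree $3$ defined over a cyclotomic field occurs for a regular $V$. This includes the even cohomology ring of every smooth projective threefold.
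\end{abstract}

\bigskip
\noindent
Contents\\
1.\ Introduction\\
2.\ The de Rham structure of self-dual vertex operator algebras\\
3.\ Vertex operator algebras with prescribed $V_0$\\
4.\ Cubic forms and graphs\\
5.\ The regular case\\
6.\ Examples of weight zero algebras\\
6.1.\ Cohomology rings\\
6.2.\ Gorenstein algebras

\section{Introduction}

If $V=(V,Y,\vac,\omega)$ is an \emph{$\N$-graded} vertex operator algebra (VOA), so that $V=\oplus_{n\geq 0}V_n$, then $V_0$ is a finite-dimensional commutative associative algebra under the product $ab:=a(-1)b$. The familiar VOAs of \emph{CFT-type} are those with $V_0=\C\vac$. This paper is about the other algebras that arise in this way.

\medskip
Without further conditions every commutative algebra occurs, since we may tensor it with a VOA of CFT-type. Simplicity changes this. Dong and Mason \cite{DM1} showed that $V_0$ is local if $V$ is simple. If $V$ is also \emph{self-dual}, i.e., it carries a nonzero invariant bilinear form, then $V_0$ is Gorenstein. Mason and Yamskulna \cite{MY} found more structure in \emph{shifted} theories \cite{DM2}. These are obtained from a VOA $W$ and a state $h\in W_1$ by changing the conformal vector to $\omega+h(-2)\vac$. The result is denoted by $W^h$, and its Virasoro modes are
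\[
L_h(n)=L(n)-(n+1)h(n).
\]
Suppose that $W$ is self-dual of CFT-type and that $V=W^h$ is self-dual and $\N$-graded. It is proved in \cite{MY} that $h(0)$ then grades $V_0$, and that the grading satisfies Poincar\'e duality. This is called the \emph{de Rham structure} of $V_0$. The name comes from the chiral de Rham complex \cite{MSV} of a complex manifold $M$, whose cohomology has $H^*(M)$ in weight zero, and it is asked in \cite{MY} whether shifting can account for such examples.

\medskip
The algebras actually obtained in \cite{MY} are $H^*(\C\mathbb{P}^k)$ and certain monomial algebras attached to lattices. Later work \cite{KSY}, \cite{Y} takes a Gorenstein $V_0$ as given and studies the consequences for $V_1$. As far as we know, the following basic question has remained open:
\begin{eqnarray}\label{question}
&&\mbox{which algebras occur as $V_0$ for a simple, self-dual, $\N$-graded $V$,}\notag\\
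&&\mbox{and which of them still occur if $V$ is required to be regular?}
\end{eqnarray}
Here \emph{regular} means that every weak module is a direct sum of simple ordinary modules. Regular VOAs are rational and $C_2$-cofinite.

\medskip
We now describe the results. Sections 2 and 3 give a complete answer to the first half of (\ref{question}). \emph{The algebras that occur are exactly the Poincar\'e duality algebras, and all of them occur in shifts of self-dual VOAs of CFT-type} (Theorem \ref{thmPD}). So the de Rham structure is always present, and there is no further constraint. In particular, the even cohomology ring of any closed, connected, oriented manifold of even dimension is the weight zero space of a shifted theory.

\medskip
Section 2 proves that the condition is necessary, which is the shorter half. The argument uses the bilinear form on $V_1$ introduced in \cite{MY} to solve a linear equation for a state of weight one. That equation appears in work of Wang and Yang \cite{WY} and of Sun and Yang \cite{SY}, where it is solved under modularity or regularity hypotheses and used to shift the conformal vector. The construction is in Section 3. It tensors the given algebra with a system of parafermion-like fields (cf.\ \cite{ZF}), passes to an enveloping vertex algebra, and then couples the result to a free boson. The nearest earlier realization theorem known to us is due to Roitman \cite{R}. It concerns weight two, and it embeds the given algebra in $V_2$.

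\medskip
Sections 4 and 5 address the second half of (\ref{question}). One might expect regularity to leave only a short list of algebras in each dimension, as happens for shifted lattice theories. This is far from the truth. A Poincar\'e duality algebra of degree $3$ is the same thing as a cubic form, and we prove that \emph{every cubic form with cyclotomic coefficients occurs for a regular $V$} (Theorem \ref{thmreg}). Thus the cubic forms coming from regular VOAs are dense in the space of all complex cubic forms, and they include the intersection form of every projective threefold. The VOAs in question are shifted orbifolds of lattice theories. We encode the cubic form in the triangles of a finite graph, using a covering construction adapted from Hodkinson and Otto \cite{HO}. We then build a lattice whose shortest vectors are the edges of the graph. Regularity follows from the theorem of Carnahan and Miyamoto \cite{CM}.

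\medskip
Section 6 contains examples. It also records what we have not been able to decide, notably the regular case in degree $4$ and higher.

\section{The de Rham structure of self-dual vertex operator algebras}\label{Snec}

Apart from vertex algebras and Lie algebras, all algebras in this paper are finite-dimensional, commutative, associative $\C$-algebras with identity. A \emph{connected grading} of an algebra $A$ is an algebra grading
\[
A=\oplus_{\lambda=0}^{\nu}A^{\lambda},\qquad A^0=\C 1 .
\]
We call $A$ a \emph{Poincar\'e duality algebra of degree $\nu$} if, in addition, $A^{\nu}=\C t$ is $1$-dimensional and each product $A^{\lambda}\times A^{\nu-\lambda}\rightarrow A^{\nu}$ is a perfect pairing. We do not assume that $A^1$ generates $A$. Our first main result is

\begin{theorem}\label{thmPD}
The following are equivalent for an algebra $A$.\\
(a)\ $A\cong V_0$ for a simple, self-dual, $\N$-graded VOA $V$.\\
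(b)\ $A\cong V_0$ for a simple, self-dual, $\N$-graded VOA $V=W^h$, where $W$ is a simple, self-dual VOA of CFT-type.\\
(c)\ $A$ has a grading that makes it a Poincar\'e duality algebra.\\
Moreover, given a grading as in (c), we can arrange in (b) that $h(0)$ acts on each $A^{\lambda}$ as a fixed positive multiple of $\lambda$.
\end{theorem}

Clearly (b) implies (a). In this Section we prove that (a) implies (c). So let $V$ be simple, self-dual and $\N$-graded, with invariant form $(\ ,\ )$. We use the following facts from \cite{MY}, Sections 3 and 4.
\begin{itemize}
\item The form is symmetric and nondegenerate, and distinct weight spaces are orthogonal.
\item $V_0$ is local with radical $J$. It has a unique minimal ideal $\C t$, which is the orthogonal complement of $J$ in $V_0$, and $(t,\vac)\neq 0$.
\item For $u\in V_1$, the derivation $u(0)$ of $V_0$ preserves $J$ and $\C t$, and
\begin{equation}\label{Lt}
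(t,L(1)u)=(L(-1)t,u)=-(\vac,u(0)t).
\end{equation}
\item The bilinear form $\langle u,w\rangle:=(t,u(1)w)$ on $V_1$ is symmetric.
\end{itemize}
Define a linear functional on $V$ by $\varepsilon(v):=(t,v)$. It vanishes on $J$ and on $V_n$ for $n\geq 1$.

\medskip
Let $0\neq a\in V_0$. Invariance gives $\varepsilon(Y(a,z)v)=(Y(a,z^{-1})t,v)$, and $Y(a,z)t\neq 0$ because $V$ is simple (\cite{DL}, Proposition 11.9). Hence there is a least integer $m(a)$ such that $\varepsilon(Y(a,z)v)\neq 0$ for some $v\in V_{m(a)}$. If $a\in J$ then $m(a)\geq 1$, because $\varepsilon(JV_0)=0$.

\begin{lemma}\label{lemward}
Let $0\neq a\in V_0$ and $u\in V_1$ satisfy $u(0)a=\beta a$ with $\beta\in\C$. Choose $v\in V_{m(a)}$ with $f(z):=\varepsilon(Y(a,z)v)\neq 0$. Then
\[
\varepsilon(u(1)Y(a,z)v)=\beta zf(z),\qquad \varepsilon(L(1)Y(a,z)v)=-m(a)zf(z).
\]
\end{lemma}
\pf The states $u(1)a$ and $L(1)a$ have weight $-1$, so they vanish. The commutator formula therefore gives
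\[
[u(1),Y(a,z)]=\beta zY(a,z),\qquad [L(1),Y(a,z)]=z^2\frac{d}{dz}Y(a,z).
\]
By minimality of $m(a)$ we have $\varepsilon(Y(a,z)u(1)v)=\varepsilon(Y(a,z)L(1)v)=0$. Finally, $f(z)$ is a scalar multiple of $z^{-m(a)}$. The Lemma follows. \eop

\begin{lemma}\label{lemsolve}
There is $u\in V_1$ such that $\varepsilon\circ(L(1)+u(1))=0$ on $V$.
\end{lemma}
\pf Both operators lower weight by $1$, so we need only find $u$ with $\langle u,w\rangle=-\varepsilon(L(1)w)$ for all $w\in V_1$. Since $\langle\ ,\ \rangle$ is symmetric, it is enough to show that $\varepsilon(L(1)w)=0$ whenever $w$ lies in its radical.

For such a $w$ we have $\varepsilon\circ w(1)=0$ on $V$. Now $t$ is an eigenvector of $w(0)$, and Lemma \ref{lemward} with $a=t$ shows that the eigenvalue is $0$. Then $\varepsilon(L(1)w)=0$ by (\ref{Lt}). \eop

We can now prove that (a) implies (c). Take $u$ as in Lemma \ref{lemsolve}, and let $a\in J$ be an eigenvector of $u(0)$ with eigenvalue $\beta$. Adding the two formulas of Lemma \ref{lemward} gives $\beta=m(a)$. So all eigenvalues of $u(0)$ on $J$ are positive integers. As $u(0)$ is a derivation, its generalized eigenspaces form a connected grading of $V_0$.

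Let $\nu$ be the top degree. Every subspace of the degree $\nu$ component is an ideal, so this component is $\C t$. The ideal generated by any nonzero homogeneous element contains $t$, so the pairings into $\C t$ are perfect. This proves (c). \eop

\section{Vertex operator algebras with prescribed $V_0$}\label{Scon}

In this Section we prove that (c) implies (b) in Theorem \ref{thmPD}, together with the last assertion of the Theorem. Fix a Poincar\'e duality algebra $A$ of degree $\nu$, with $A^{\nu}=\C t$. If $A=\C$ we take any simple, self-dual $W$ of CFT-type and $h=0$. Otherwise, after doubling all degrees if necessary, we may assume that $\nu\geq 2$.

\medskip
We use Li's theorem \cite{L} that the invariant bilinear forms on a VOA $V$ correspond to the linear functionals on $V_0/L(1)V_1$. All lattices in this paper are positive-definite and have \emph{even inner products}. For such a lattice $P$ we may take the cocycle to be trivial, so that $V_P=M(1)\otimes\C[P]$ and
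\begin{equation}\label{latticeope}
Y(e^{\beta},z)e^{\gamma}=z^{(\beta,\gamma)}\left(e^{\beta+\gamma}+O(z)\right)\qquad(\beta,\gamma\in P)
\end{equation}
(cf.\ \cite{LL}). The isometry group of $P$ then acts on $V_P$, with $g(e^{\beta})=e^{g\beta}$.

\medskip
Set $\Delta(\lambda):=\lambda(\nu-\lambda)$ for $0\leq\lambda\leq\nu$, and extend $\Delta$ to $\Z$ with period $\nu$. If $0<\lambda,\mu<\nu$, then $\Delta(\lambda)+\Delta(\mu)-\Delta(\lambda+\mu)$ equals $2\lambda\mu$ when $\lambda+\mu\leq\nu$, and equals $2(\nu-\lambda)(\nu-\mu)$ otherwise. Hence
\begin{equation}\label{subadd}
\Delta(k)+\Delta(l)\geq\Delta(k+l),\quad\mbox{with strict inequality if }k,l\not\equiv 0 \pmod{\nu}.
\end{equation}
Superscripts in parentheses will be read modulo $\nu$.

\begin{lemma}\label{lemB}
There is a VOA $B$ of CFT-type with $L(1)B_1=0$, and a $\Z/\nu\Z$-grading $B=\oplus_kB^{(k)}$ with $\omega\in B^{(0)}$, such that the following hold.\\
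(i)\ For $0\leq\lambda\leq\nu$, the lowest weight in $B^{(\lambda)}$ is $\Delta(\lambda)$. The corresponding weight space is spanned by a single state $\psi_{\lambda}$, where $\psi_0=\vac$ and $\psi_{\nu}=\nu!\,\vac$.\\
(ii)\ If $\lambda+\mu\leq\nu$ then $\psi_{\lambda}(2\lambda\mu-1)\psi_{\mu}=\psi_{\lambda+\mu}$.
\end{lemma}
\pf Let $P$ be the lattice of rank $\nu-1$ spanned by $\eta_1,\hdots,\eta_{\nu}$, where
\[
\textstyle\sum_i\eta_i=0,\qquad(\eta_i,\eta_j)=2\nu\delta_{ij}-2.
\]
Define the class of $\eta=\sum n_i\eta_i$ to be $\sum n_i$ modulo $\nu$. This grades $V_P$. The symmetric group $S_{\nu}$ permutes the $\eta_i$ and preserves classes, and we set $B:=V_P^{S_{\nu}}$. Then $L(1)B_1=0$, because this holds in $V_P$.

If $\eta$ has class $\lambda$, we may write it with $\sum n_i=\lambda$. Then
\[
\textstyle\frac12(\eta,\eta)=\nu\sum n_i^2-\lambda^2\geq\nu\lambda-\lambda^2=\Delta(\lambda).
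\]
Equality holds exactly when $\eta=\eta_S:=\sum_{i\in S}\eta_i$ for a subset $S$ of size $\lambda$. So (i) holds with $\psi_{\lambda}:=\lambda!\sum_{|S|=\lambda}e^{\eta_S}$.

For $|S|=\lambda$ and $|T|=\mu$ we have $(\eta_S,\eta_T)=2\nu|S\cap T|-2\lambda\mu$. By (\ref{latticeope}), only disjoint pairs $S,T$ contribute to the product in (ii). Now (ii) follows from $\lambda!\,\mu!\binom{\lambda+\mu}{\lambda}=(\lambda+\mu)!$. \eop

Regard $A$ as a commutative vertex algebra concentrated in weight $0$, and consider the vertex subalgebra
\[
R:=\oplus_{\lambda=0}^{\nu}B^{(\lambda)}\otimes A^{\lambda}\subseteq B\otimes A.
\]
It has finite-dimensional weight spaces $R_n$ $(n\geq 0)$, and $R_0$ is spanned by $\vac\otimes 1$ and $\vac\otimes t$. Put $R_+:=\oplus_{n>0}R_n$.

We now discard the negative products of $R$. We keep only $L(-1)$ and the products $a(n)b$ with $n\geq 0$, which make $R$ a vertex Lie algebra. Let $\mathcal{V}(R)$ be its universal enveloping vertex algebra (\cite{P}, \cite{DLM2}). We need two standard properties of it.
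\begin{itemize}
\item $R$ is a subspace of $\mathcal{V}(R)$, and the inclusion preserves the translation operator and the products $a(n)b$ for $n\geq 0$.
\item The ordered monomials $a^1(-1)\cdots a^k(-1)\vac$ in an ordered basis of $R$ form a basis of $\mathcal{V}(R)$.
\end{itemize}
If $a\in R_0$ then $L(-1)a=0$, so the vertex operator of $a$ is the single central operator $a(-1)$. Define
\[
C:=\mathcal{V}(R)\,/\,\big(\vac\otimes 1-\vac,\ \ \vac\otimes t-\vac\big),
\]
the quotient by the ideal that these two states generate. The ordered monomials in a basis of $R_+$ then form a basis of $C$.

\medskip
For $x\in A^{\lambda}$, write $\hat{x}$ for the image of $\psi_{\lambda}\otimes x$ in $C$. The map $x\mapsto\hat{x}$ is injective on each $A^{\lambda}$. We have $\hat{1}=\vac$ and $\hat{t}=\nu!\,\vac$.

\begin{lemma}\label{lemC}
$C$ is a VOA of CFT-type with $L(1)C_1=0$. It has a $\Z/\nu\Z$-grading $C=\oplus_kC^{(k)}$ with $\omega\in C^{(0)}$, such that the following hold.\\
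(i)\ For $0\leq\lambda\leq\nu$, all weights in $C^{(\lambda)}$ are at least $\Delta(\lambda)$, and the subspace of weight $\Delta(\lambda)$ is $\{\hat{x}\ |\ x\in A^{\lambda}\}$.\\
(ii)\ If $x\in A^{\lambda}$, $y\in A^{\mu}$ and $\lambda+\mu\leq\nu$, then $Y(\hat{x},z)\hat{y}=z^{-2\lambda\mu}\left(\widehat{xy}+O(z)\right)$.
\end{lemma}
\pf The monomial basis shows that $C$ is graded by weight with finite-dimensional weight spaces, and that $C_0=\C\vac$ and $C_1=R_1$.

Let $\omega$ be the image of $\omega_B\otimes 1$. Its nonnegative modes act on $R$ as they do in $B\otimes A$. Since $R$ generates $C$, the commutator formula shows that $\omega(0)$ is the translation operator and $\omega(1)$ is the weight operator. It also shows that the modes of $\omega$ satisfy the Virasoro relations with central charge $\nu-1$. So $C$ is a VOA of CFT-type, and $L(1)C_1=0$ because $L(1)B_1=0$. The grading of $A$ induces a $\Z$-grading of $\mathcal{V}(R)$, which descends to $C$ modulo $\nu$.

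For (i), take a basis of $R_+$ that is homogeneous for both gradings. Consider a monomial whose factors lie in the spaces $B^{(\lambda_j)}\otimes A^{\lambda_j}$, $1\leq j\leq k$. The $j^{th}$ factor has weight at least $\Delta(\lambda_j)$, and its weight is strictly greater if $\lambda_j\in\{0,\nu\}$. By (\ref{subadd}), the monomial has weight at least $\Delta(\sum\lambda_j)$. Equality holds only if $k=0$, or if $k=1$ and the factor lies in $\psi_{\lambda_1}\otimes A^{\lambda_1}$ with $0<\lambda_1<\nu$. This proves (i).

Part (ii) is clear if $\lambda\mu=0$. Otherwise $2\lambda\mu-1\geq 0$, so $\hat{x}(2\lambda\mu-1)\hat{y}$ may be computed in $R$. It equals $\widehat{xy}$ by Lemma \ref{lemB}(ii). The higher products have weight less than $\Delta(\lambda+\mu)$, so they vanish by (i). \eop

Next let $\Z\alpha$ be the lattice with $(\alpha,\alpha)=2$, and set
\[
U:=\oplus_{k\in\Z}\ C^{(k)}\otimes M(1)e^{k\alpha}\subseteq C\otimes V_{\Z\alpha},\qquad h:=\frac{\nu}{2}\,\alpha(-1)\vac .
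\]
Then $U$ is a VOA of CFT-type with $L(1)U_1=0$, and $h\in U_1$. We say that the $k^{th}$ summand has \emph{charge} $k$. The operator $h(0)$ acts on it as $\nu k$.

\begin{lemma}\label{lemU}
$U^h$ is an $\N$-graded VOA. The map $\iota(x):=\hat{x}\otimes e^{\lambda\alpha}$ $(x\in A^{\lambda})$ is an isomorphism of algebras $A\rightarrow(U^h)_0$. Moreover, $L_h(1)$ annihilates every state of charge $\nu$ in $(U^h)_1$.
\end{lemma}
\pf The shift $(V_{\Z\alpha})^h$ is a VOA (\cite{DM2}, Theorem 3.1), and $U^h$ is a subVOA of $C\otimes(V_{\Z\alpha})^h$. For $c\in C^{(k)}_n$ and $p\in M(1)_j$, the $L_h(0)$-weight of $c\otimes pe^{k\alpha}$ is
\[
n+j-k(\nu-k).
\]
This is positive if $k<0$ or $k>\nu$. If $0\leq k\leq\nu$ it equals $(n-\Delta(k))+j$. By Lemma \ref{lemC}(i), $U^h$ is therefore $\N$-graded and $\iota$ is a linear bijection.

Let $x\in A^{\lambda}$ and $y\in A^{\mu}$. If $\lambda+\mu\leq\nu$, then (\ref{latticeope}) and Lemma \ref{lemC}(ii) give
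\[
Y(\iota(x),z)\iota(y)=z^{-2\lambda\mu}z^{2\lambda\mu}\left(\iota(xy)+O(z)\right),
\]
so that $\iota(x)(-1)\iota(y)=\iota(xy)$. If $\lambda+\mu>\nu$ then both sides vanish, since $(U^h)_0$ has no states of charge greater than $\nu$.

The states of charge $\nu$ in $(U^h)_1$ are spanned by $C^{(0)}_1\otimes e^{\nu\alpha}$ and $\vac\otimes\alpha(-1)e^{\nu\alpha}$. The former are annihilated by both $L(1)$ and $h(1)$. For the latter,
\[
(L(1)-2h(1))\,\alpha(-1)e^{\nu\alpha}=(2\nu-2\nu)e^{\nu\alpha}=0 .
\]
This proves the Lemma. \eop

We can now finish the proof of Theorem \ref{thmPD}. Since $U_0=\C\vac$, every proper ideal of $U$ lies in $\oplus_{n>0}U_n$. So $U$ has a unique maximal ideal $\mathcal{I}$, which is stable under $L(0)$ and $h(0)$. The quotient $W:=U/\mathcal{I}$ is simple and of CFT-type, and it is self-dual because $L(1)W_1=0$. The shift $V:=W^h=U^h/\mathcal{I}$ is simple and $\N$-graded.

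The intersection $\mathcal{I}\cap(U^h)_0$ is an ideal of $(U^h)_0\cong A$. If it were nonzero, then by Poincar\'e duality it would contain $\iota(t)=\nu!\,\vac\otimes e^{\nu\alpha}$. But $\vac\otimes e^{-\nu\alpha}\in U$, and $e^{-\nu\alpha}(2\nu^2-1)e^{\nu\alpha}=\vac$, so $\mathcal{I}$ would not be proper. Therefore $V_0\cong A$, and $h(0)$ acts on $A^{\lambda}$ as $\nu\lambda$.

Finally, $L_h(1)$ preserves charge. By Lemma \ref{lemU}, $L_h(1)V_1$ does not contain the image of $\iota(t)$. So $V$ is self-dual by Li's theorem. This completes the proof of Theorem \ref{thmPD}. \eop

If we give up self-duality of $V$, the same construction dispenses with Poincar\'e duality.

\begin{proposition}\label{propgraded}
Every algebra $D$ with a connected grading is the weight zero space of a simple, $\N$-graded shift of a self-dual VOA of CFT-type.
\end{proposition}
\pf Let $d$ be the top degree of $D$, and choose $\nu\geq 2d+2$. Let $A=D\oplus D^*$ be the trivial extension of $D$ by its dual module, with $(D^{\lambda})^*$ placed in degree $\nu-\lambda$. This is a Poincar\'e duality algebra of degree $\nu$. It has a second algebra grading by $\Z$, in which $D^{\lambda}$ has degree $\lambda$ and $(D^{\lambda})^*$ has degree $-\lambda$. In this grading $t$ has degree $0$. So it induces a $\Z$-grading $C=\oplus_kC^{[k]}$ with $C^{[k]}\subseteq C^{(k)}$.

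Replace $U$ by its subVOA $U':=\oplus_kC^{[k]}\otimes M(1)e^{k\alpha}$. By Lemma \ref{lemU}, the shift of $U'$ by $h$ is $\N$-graded, with weight zero space $\iota(D)$. As before, the simple quotient of $U'$ is self-dual and of CFT-type.

It remains to see that no proper ideal meets $\iota(D)$ nontrivially. Ideals are $h(0)$-stable, so it is enough to consider $\iota(x)$ with $0\neq x\in D^{\lambda}$. Choose $\xi\in(D^{\lambda})^*$ with $\xi x=t$. Then $\hat{\xi}\otimes e^{-\lambda\alpha}\in U'$. By Lemma \ref{lemC}(ii), the leading coefficient of $Y(\hat{\xi}\otimes e^{-\lambda\alpha},z)\iota(x)$ is $\nu!\,\vac$. So $\iota(x)$ generates $U'$ as an ideal. \eop

\section{Cubic forms and graphs}\label{Sgraph}

The construction of Section \ref{Scon} gives no control over the modules of $V$. In this Section and the next we construct regular examples by a different method.

\medskip
Let $F$ be a symmetric trilinear form, possibly degenerate, on a finite-dimensional space $E$. Define
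\[
A_F:=\C 1\oplus E\oplus E^*\oplus\C t,\qquad xy=F(x,y,\ \cdot\ ),\quad x\xi=\xi(x)t\quad(x,y\in E,\ \xi\in E^*).
\]
This is a Poincar\'e duality algebra of degree $3$. Conversely, every Poincar\'e duality algebra $A$ of degree $3$ has this form, with $E=A^1$ and $F(x,y,z)t=xyz$. Multiplying $F$ by a nonzero scalar does not change $A_F$ up to isomorphism. Our second main result is

\begin{theorem}\label{thmreg}
Suppose that the coefficients of $F$ in some basis of $E$ lie in a cyclotomic field. Then there is a simple, self-dual, regular, $\N$-graded VOA $V$ with $V_0\cong A_F$. We may take $V=(V_L^K)^h$, where $V_L$ is a lattice theory and $K$ is a finite solvable group of automorphisms of $V_L$.
\end{theorem}

If $E=0$ then $A_F=\C[t]/(t^2)$, and the lattice theory $V_{\Z\alpha}$ with $(\alpha,\alpha)=2$, shifted by $\alpha/2$, will do. So assume that $n:=\dim E\geq 1$. Index the basis by the group $\Z_n:=\Z/n\Z$, and write $F_{ijk}$ for the coefficients.

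After multiplying $F$ by a positive integer, there are $m$ and $N$ such that each $F_{ijk}$ is a sum of at most $N$ roots of unity of order dividing $m$. Let $H:=\Z_m\times\Z_N$, and let $\psi$ be the character of $H$ given by $\psi(a,b)=\exp(2\pi\sqrt{-1}\,a/m)$. Then we can choose subsets $H_{ijk}\subseteq H$, symmetric in $i,j,k$, such that
\begin{equation}\label{Fsum}
F_{ijk}=\sum_{\sigma\in H_{ijk}}\psi(\sigma).
\end{equation}

By a \emph{cyclic graph} we mean a finite directed graph without multiple edges, whose vertex set is $X=X_0\sqcup X_1\sqcup X_2$, and in which every edge goes from some $X_a$ to $X_{a+1}$. Here indices are read modulo $3$. A \emph{triangle} is a directed $3$-cycle, so it has one vertex in each $X_a$. Automorphisms are allowed to rotate the three parts.

\medskip
We start with a cyclic graph $\Gamma_0$ having all possible edges. Its vertices in part $a$ are the quadruples $u=(a;p,q,s)$ with $p,q\in\Z_n$ and $s\in H$. We write $p(u)$, $q(u)$, $s(u)$ for these coordinates. The \emph{type} of an edge $u\rightarrow v$ is $q(u)+p(v)\in\Z_n$.

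Let $G_0$ be the group generated by the \emph{rotation} $(a;p,q,s)\mapsto(a+1;p,q,s)$ and the \emph{translations}
\begin{equation}\label{transl}
(a;p,q,s)\mapsto(a;\ p-c_{a-1},\ q+c_a,\ s+d_a),
\end{equation}
where $c_0,c_1,c_2\in\Z_n$ are arbitrary and $d_0,d_1,d_2\in H$ satisfy $d_0+d_1+d_2=0$. The translations form an abelian normal subgroup of index $3$. The group $G_0$ preserves types. It is transitive on the vertices, and also on the edges of each type.

The \emph{label} of a triangle $u_0\rightarrow u_1\rightarrow u_2\rightarrow u_0$, with $u_a$ in part $a$, is $(i,j,k;\sigma)$. Here $i,j,k$ are the types of the three edges in the order shown, and $\sigma=s(u_0)+s(u_1)+s(u_2)$. Every label belongs to exactly $n^3|H|^2$ triangles. Call a triangle \emph{good} if $\sigma\in H_{ijk}$, and \emph{bad} otherwise. The set $\mathcal{B}$ of bad triangles is $G_0$-invariant.

\medskip
We remove the bad triangles by passing to a cover. The device is that of Hodkinson and Otto \cite{HO}. What we need in addition is to keep track of the symmetry group and to count the triangles that survive.

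For a vertex $u$ of $\Gamma_0$, let $\mathcal{B}_u$ be the set of bad triangles containing $u$. Define a cyclic graph $\Gamma$ as follows. Its vertices are the pairs $(u,\chi)$, where $\chi:\mathcal{B}_u\rightarrow\Z_2$ is any function. There is an edge $(u,\chi)\rightarrow(v,\chi')$ exactly when $u\rightarrow v$ in $\Gamma_0$ and
\begin{equation}\label{parity}
\chi(\tau)+\chi'(\tau)=1\qquad\mbox{for all }\tau\in\mathcal{B}_u\cap\mathcal{B}_v .
\end{equation}
Vertices, edges and triangles of $\Gamma$ inherit coordinates, types and labels from their images in $\Gamma_0$.

A function $\phi:\mathcal{B}\rightarrow\Z_2$ acts on $\Gamma$ by $(u,\chi)\mapsto(u,\chi+\phi|_{\mathcal{B}_u})$, and $\gamma\in G_0$ acts by $(u,\chi)\mapsto(\gamma u,\chi\circ\gamma^{-1})$. So the finite solvable group
\[
G:=\Z_2^{\mathcal{B}}\rtimes G_0
\]
acts on $\Gamma$ by automorphisms that preserve types.

\begin{lemma}\label{lemgraph}
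(i)\ $\Gamma$ has edges of every type, and $G$ is transitive on the edges of each type.\\
(ii)\ There are positive numbers $\kappa$ and $\kappa_i$ $(i\in\Z_n)$ such that the number of triangles of $\Gamma$ with label $(i,j,k;\sigma)$ is $\kappa\kappa_i\kappa_j\kappa_k$ if $\sigma\in H_{ijk}$, and is $0$ otherwise.
\end{lemma}
\pf Every edge $u\rightarrow v$ of $\Gamma_0$ lifts, since (\ref{parity}) can be solved. Two lifts differ by a function on $\mathcal{B}_u$ and a function on $\mathcal{B}_v$, and by (\ref{parity}) these agree on $\mathcal{B}_u\cap\mathcal{B}_v$. They are therefore restrictions of a single $\phi\in\Z_2^{\mathcal{B}}$. Together with the transitivity of $G_0$, this proves (i).

A bad triangle $\tau$ has no lift. Indeed, adding the three equations (\ref{parity}) for $\tau$ along its edges would give $0=1$.

By transitivity of $G_0$, the number $b:=|\mathcal{B}_u|$ is independent of $u$. Similarly, the number $b_i:=|\mathcal{B}_u\cap\mathcal{B}_v|$ depends only on the type $i$ of the edge $u\rightarrow v$. Now consider a good triangle with vertices $u,v,w$ and label $(i,j,k;\sigma)$. No bad triangle contains all of $u,v,w$. So the sets $\mathcal{B}_u\cap\mathcal{B}_v$, $\mathcal{B}_v\cap\mathcal{B}_w$ and $\mathcal{B}_w\cap\mathcal{B}_u$ are pairwise disjoint. A lift is then a solution of $b_i+b_j+b_k$ equations (\ref{parity}) in $3b$ unknowns, and no unknown occurs in two equations. Hence there are $2^{3b-b_i-b_j-b_k}$ lifts. This proves (ii), with $\kappa=2^{3b}n^3|H|^2$ and $\kappa_i=2^{-b_i}$. \eop

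\section{The regular case}\label{Sreg}

We keep the notation of Section \ref{Sgraph}, and write $X=X_0\sqcup X_1\sqcup X_2$ for the vertex set of $\Gamma$. Write $u\sim v$ if $u$ and $v$ are joined by an edge in either direction. Fix an integer $M\geq 2$ such that every vertex has at most $M/2$ neighbours. Let $\Z^X$ have basis $\{\delta_u\}$, and give it the $G$-invariant inner product
\[
(\delta_u,\delta_v)=\left\{\begin{array}{ll}2M&\mbox{if }u=v,\\ 2&\mbox{if }u\sim v,\\ 0&\mbox{otherwise.}\end{array}\right.
\]
Let $Q\subseteq\Z^X$ be the sublattice of vectors $r=\sum r_u\delta_u$ with $\sum r_u=0$. For an edge $e:u\rightarrow v$, put $r_e:=\delta_v-\delta_u\in Q$.

\begin{lemma}\label{lemQ}
$Q$ is positive-definite, and its minimal norm is $4(M-1)$. The minimal vectors are exactly the $\pm r_e$.
\end{lemma}
\pf The eigenvalues of the symmetric adjacency matrix have absolute value at most $M/2$. Hence $(r,r)\geq M\sum r_u^2$ for all $r$. For $u\neq v$, the norm of $\delta_v-\delta_u$ is $4(M-1)$ if $u\sim v$, and is $4M$ otherwise. Every other nonzero $r\in Q$ has $\sum r_u^2\geq 4$, and so has norm at least $4M$. \eop

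Define a homomorphism $\mathrm{cl}:Q\rightarrow\Z_3$ by
\[
\mathrm{cl}(r):=\sum_{a}\ \sum_{u\in X_a}a\,r_u .
\]
It is $G$-invariant because $\sum r_u=0$, and $\mathrm{cl}(r_e)=1$ for every edge $e$. Let $\alpha$ be a vector orthogonal to $Q$ with $(\alpha,\alpha)=2(M-1)$, and set
\[
L:=\{k\alpha+r\ |\ k\in\Z,\ r\in Q,\ \mathrm{cl}(r)\equiv k\ (\mathrm{mod}\ 3)\},\qquad h:=\tfrac32\alpha .
\]
As usual we identify $h$ with $h(-1)\vac\in V_L$. All inner products in $L$ are even. Moreover $(h,L)\subseteq\Z$ and $2h\in L$. By \cite{DM2}, Theorems 3.1 and 4.4, the shift $(V_L)^h$ is a self-dual VOA.

\begin{lemma}\label{lemlattice}
$(V_L)^h$ is $\N$-graded. Its weight zero space has a basis consisting of
\[
\vac,\qquad x_e:=e^{\alpha+r_e},\qquad x_e^*:=e^{2\alpha-r_e},\qquad t:=e^{3\alpha},
\]
where $e$ runs over the edges of $\Gamma$. It is a Poincar\'e duality algebra of degree $3$, in which $x_ex_f^*=\delta_{ef}t$. Moreover $x_ex_fx_g=t$ if the edges $e,f,g$ form a triangle in some order, and $x_ex_fx_g=0$ otherwise.
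\end{lemma}
\pf The $L_h(0)$-weight of $e^{k\alpha+r}$ is
\[
\tfrac12(r,r)-(M-1)k(3-k).
\]
This is positive if $k<0$ or $k>3$. If $k=0$ or $3$ it is nonnegative, and vanishes only for $r=0$. If $k=1$ or $2$ then $r\neq 0$, and the weight is $\frac12(r,r)-2(M-1)$. By Lemma \ref{lemQ} this is nonnegative, and vanishes only for $r=\pm r_e$. The condition $\mathrm{cl}(r)\equiv k$ determines the sign. Heisenberg oscillators only increase the weight, so we obtain the stated basis.

If $e^{\beta}$ and $e^{\gamma}$ have weight zero, then $e^{\beta+\gamma}$ has weight $(\beta,\gamma)\geq 0$. By (\ref{latticeope}), the product of $e^{\beta}$ and $e^{\gamma}$ is $e^{\beta+\gamma}$ if this state has weight zero, and is $0$ otherwise (cf.\ \cite{MY}, Section 8.2). So the algebra is graded by $k$, and $x_ex_f^*=\delta_{ef}t$. Also, $x_ex_fx_g$ is $t$ or $0$ according as $r_e+r_f+r_g$ vanishes or not. Since $\Gamma$ has no directed cycles of length $1$ or $2$, the sum vanishes exactly when $e,f,g$ form a triangle. \eop

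Next we choose the group. Let $T:=\mathrm{Hom}(L,\mu_m)$, where $\mu_m$ is the group of $m^{th}$ roots of unity. An element $\theta\in T$ acts on $V_L$ by multiplying $M(1)e^{\beta}$ by $\theta(\beta)$. The group $G$ acts on $L$ by isometries fixing $\alpha$. Thus the finite solvable group $T\rtimes G$ acts on $V_L$ and fixes $h$.

For an edge $e$, let $s(e)\in H$ be the coordinate $s$ of its initial vertex. Put
\[
y_i:=\sum_{e\ \mathrm{of\ type}\ i}\psi(s(e))\,x_e\qquad(i\in\Z_n).
\]
Let $K\subseteq T\rtimes G$ be the subgroup that fixes $t$ and every $y_i$.

\begin{lemma}\label{lemK}
The $K$-fixed subalgebra of $((V_L)^h)_0$ is isomorphic to $A_F$.
\end{lemma}
\pf We first show that $K$ maps onto $G$. The rotation and the subgroup $\Z_2^{\mathcal{B}}$ do not change $s(e)$, so they lie in $K$. Let $\gamma$ be the translation (\ref{transl}). Define $\theta\in T$ by
\[
\theta(k\alpha+r):=\prod_a\ \prod_{u\in X_a}\zeta_a^{\,r_u},\qquad\zeta_0=1,\quad\zeta_1=\psi(d_0),\quad\zeta_2=\psi(d_0+d_1).
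\]
Then $\theta$ fixes $t$. If $e$ starts in $X_a$, then $\theta$ multiplies $x_e$ by $\zeta_{a+1}/\zeta_a=\psi(d_a)$. For $a=2$ this uses $d_0+d_1+d_2=0$. Since $s(\gamma e)=s(e)+d_a$, it follows that $\theta\gamma$ fixes each $y_i$. So $\theta\gamma\in K$, as required.

By Lemma \ref{lemgraph}(i), $K$ therefore permutes transitively the lines $\C x_e$ with $e$ of a given type. Hence the $y_i$ form a basis of the $K$-invariants of degree $1$. As $K$ is finite and fixes $t$, the invariants of degree $2$ pair perfectly with those of degree $1$. So the fixed subalgebra is a Poincar\'e duality algebra of degree $3$, and it remains to find its cubic form.

By Lemma \ref{lemlattice}, $y_iy_jy_k$ is a sum over the ordered triples $(e,f,g)$ of edges of types $i,j,k$ that form a triangle. Such a triple contributes $\psi(s(e)+s(f)+s(g))t=\psi(\sigma)t$, where $\sigma$ is the last entry of the label of the triangle. There are six ways to assign the initial vertices of $e,f,g$ to the three parts $X_a$. By Lemma \ref{lemgraph}(ii), (\ref{Fsum}) and the symmetry of $H_{ijk}$, each way contributes $\kappa\kappa_i\kappa_j\kappa_kF_{ijk}t$. Thus
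\[
y_iy_jy_k=6\kappa\kappa_i\kappa_j\kappa_kF_{ijk}\,t .
\]
In the basis $\{\kappa_i^{-1}y_i\}$ the cubic form is therefore $6\kappa F$. This proves the Lemma. \eop

We turn to the proof of Theorem \ref{thmreg}. Let $W:=V_L^K$ and $V:=W^h$. Then $V$ is the $K$-fixed subVOA of $(V_L)^h$. By Lemmas \ref{lemlattice} and \ref{lemK}, it is $\N$-graded and $V_0\cong A_F$.

The lattice theory $V_L$ is simple, self-dual, of CFT-type and regular \cite{DLM1}. The theorem of Carnahan and Miyamoto \cite{CM} says that the fixed points of a finite solvable group on such a VOA again have these four properties. So $W$ has them. In particular $V$, which has the same underlying vertex algebra, is simple.

In the simple, self-dual, $\N$-graded VOA $(V_L)^h$, the state $t$ spans the minimal ideal of the weight zero algebra. Hence $(t,\vac)\neq 0$, as recalled in Section \ref{Snec}. Since $t\in V$, the invariant form restricts to a nonzero invariant form on $V$. So $V$ is self-dual.

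Finally we check that $V$ is regular. Weak $V$-modules are the same as weak $W$-modules, so they are direct sums of simple modules. We must show that a simple module $\mathcal{M}$ is ordinary with respect to $L_h(0)$. The state $h$ is primary in $W$, and $h(0)$ is semisimple on $W$ with integral eigenvalues. Twisting $\mathcal{M}$ by Li's operator $\Delta(-h,z)$ therefore gives another simple weak $W$-module on the same space. On it, the zero mode of the conformal vector of $W$ acts as $L_h(0)+\frac12(h,h)$ (\cite{DM2}, Section 6). This module is ordinary because $W$ is regular. So $L_h(0)$ is semisimple on $\mathcal{M}$, with finite-dimensional eigenspaces and spectrum bounded below. This completes the proof of Theorem \ref{thmreg}. \eop

\section{Examples of weight zero algebras}

We apply the two Theorems first to manifolds, and then to some algebras that are far from being cohomology rings of K\"ahler manifolds.

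\subsection{Cohomology rings}

Let $Z$ be a closed, connected, oriented manifold of dimension $2\nu$. Its even cohomology $H^{ev}(Z,\C)=\oplus_{\lambda}H^{2\lambda}(Z,\C)$ is a Poincar\'e duality algebra of degree $\nu$, and it is defined over $\Q$. Theorems \ref{thmPD} and \ref{thmreg} give

\begin{corollary}\label{cormfd}
There is a simple, self-dual VOA $W$ of CFT-type, with a self-dual $\N$-graded shift $V=W^h$, such that $V_0\cong H^{ev}(Z,\C)$. Up to a positive scalar, $h(0)$ acts on $V_0$ as the cohomological degree. If $\dim Z=6$, for example if $Z$ is a smooth complex projective threefold, then $V$ and $W$ may be chosen to be regular. \hfill$\Box$
\end{corollary}

So as far as the even part of the weight zero space is concerned, shifting produces the cohomology ring of every compact connected complex manifold. We do not claim that $V$ is isomorphic to the cohomology of the chiral de Rham complex.

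\subsection{Gorenstein algebras}

Not every local Gorenstein algebra occurs in Theorem \ref{thmPD}. Let $f=x^4+y^5+x^2y^3$, and consider the complete intersection $A=\C[[x,y]]/(f_x,f_y)$. The monomials $x^iy^j$ with $i\leq 2$ and $j\leq 3$ form a basis (\cite{AGV}, Section 12). In $A$ we have
\[
f=f-\tfrac14xf_x-\tfrac15yf_y=-\tfrac1{10}x^2y^3\neq 0 .
\]
By the chain rule, every derivation of $A$ annihilates $f$. On the other hand, the degree derivation of a connected grading is injective on the radical. So $A$ has no connected grading, and it is not the weight zero space of any simple, self-dual, $\N$-graded VOA.

\medskip
The de Rham structure need not have any of the additional properties of K\"ahler cohomology. Stanley \cite{S} gave a Poincar\'e duality algebra whose graded pieces have dimensions $1,13,12,13,1$. By Theorem \ref{thmPD}, this is the de Rham structure of a shifted theory. The hard Lefschetz property fails even in the regular case. Take Perazzo's cubic $F=x_1u^2+x_2uv+x_3v^2$ in five variables (cf.\ \cite{MW}). For every $\ell\in E$, the bilinear form $F(\ell,\ \cdot\ ,\ \cdot\ )$ has a $3$-dimensional isotropic subspace, so it is degenerate. Hence multiplication by $\ell$ is never a bijection $A_F^1\rightarrow A_F^2$. By Theorem \ref{thmreg}, $A_F$ nevertheless occurs for a regular VOA.

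\medskip
The weight zero space of an $\N$-graded shifted lattice theory has a basis with structure constants $0,\pm1$ (\cite{MY}, Section 8.2). So only finitely many such algebras occur in each dimension. Regular VOAs in general behave quite differently.

\begin{corollary}\label{cordense}
For each $n$, the cubic forms $F$ on $\C^n$ such that $A_F\cong V_0$ for a simple, self-dual, regular, $\N$-graded VOA $V$ are dense, in the Euclidean topology, in the space of all cubic forms. Infinitely many nonisomorphic algebras of dimension $8$ occur in this way.
\end{corollary}
\pf The first statement follows from Theorem \ref{thmreg}, because $\Q(\sqrt{-1})$ is dense in $\C$. For the second, take the smooth plane cubics $F=x^3+y^3+z^3+\lambda xyz$ with $\lambda\in\Q$, $\lambda\neq-3$. Each $A_F$ has dimension $8$ and is generated in degree $1$. It is therefore isomorphic, as a graded algebra, to the graded algebra associated with the powers of its radical. So the algebra $A_F$ determines the curve $F=0$ up to projective equivalence. The $j$-invariants of these curves take infinitely many values. \eop

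\begin{remark}\rm
Three questions are left open. First, Theorem \ref{thmreg} is confined to degree $3$. We do not know whether every Poincar\'e duality algebra defined over $\Q$ occurs for a regular VOA. Second, we do not know whether the cubic form of a regular VOA must be definable over a cyclotomic field. Third, we do not know whether Proposition \ref{propgraded} has a converse, that is, whether $V_0$ has a connected grading for every simple $\N$-graded VOA, self-dual or not.
\end{remark}

\end{document}
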